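\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}

\begin{document}

\title[Tree Containment in Reticulation-Visible Networks]{A Short Proof for Tree Containment in Reticulation-Visible Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof that one can decide in polynomial time whether a reticulation-visible network on $X$ displays a given rooted binary phylogenetic $X$-tree. The algorithm evaluates a single recurrence and takes $O(|X|^2)$ time. We also derive, by a direct count, the sharp bounds of $8|X|-7$ vertices and $3|X|-3$ reticulations for such a network.
\end{abstract}

\maketitle

\section{Introduction}

A phylogenetic network records the history of species whose lineages may merge as well as split, whereas a single gene usually evolves along a tree. A basic test of a proposed network is therefore whether it contains a given gene tree. Bordewich and Semple~\cite{bor16} and, independently, Gunawan, DasGupta, and Zhang~\cite{gun15} proved that this test takes polynomial time on reticulation-visible networks, answering a question from~\cite{ier10}. The purpose of this paper is to give a simpler proof. We begin with the definitions needed to state the results.

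Fix a finite set $X\neq\emptyset$. A {\em phylogenetic network on $X$} is an acyclic digraph without parallel arcs in which each vertex is of one of four kinds:
\begin{enumerate}[(i)]
\item the unique {\em root}, with no parent and two children;
\item a {\em tree vertex}, with one parent and two children;
\item a {\em reticulation}, with two parents and one child; or
\item a {\em leaf}, with one parent and no child.
\end{enumerate}
The leaves are the elements of $X$. When $|X|=1$, the network is instead a single vertex, which is both root and leaf. A network without reticulations is a {\em rooted binary phylogenetic $X$-tree}. A network $\cN$ {\em displays} such a tree $\cT$ if some subgraph of $\cN$ is a subdivision of $\cT$, with each element of $X$ representing itself. We study the following decision problem.

\medskip
\noindent {\sc Tree Containment} \\
\noindent {\em Instance:} A network $\cN$ and a rooted binary phylogenetic tree $\cT$, both with leaf set $X$. \\
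\noindent {\em Question:} Is $\cT$ displayed by $\cN$?
\medskip

For unrestricted networks, the problem is NP-complete~\cite{kan08}. A leaf $x$ {\em verifies} a vertex $v$ if $v$ lies on all directed paths from the root to $x$, and a network is {\em reticulation-visible} if each of its reticulations is verified by some leaf. The main theorem is Theorem~1.1 of~\cite{bor16}, where the running time obtained is $O(|X|^3)$.

\begin{theorem}
For reticulation-visible networks on $X$, {\sc Tree Containment} is decidable in polynomial time, and indeed in $O(|X|^2)$ time.
\label{decision}
\end{theorem}

The algorithm in~\cite{bor16} examines a cherry of $\cT$ and shrinks the instance using one of sixteen subroutines. Gunawan, DasGupta, and Zhang~\cite{gun16} obtained quadratic time by decomposing $\cN$ into tree components, and Gunawan~\cite{gun17} and Weller~\cite{wel17} refined this approach to linear time. Weller's proof is the simplest we know. It takes a lowest component, converts it to a multi-labelled tree, and solves a containment problem in that tree by dynamic programming. It then selects the largest pendant subtree of $\cT$ that fits there and contains a leaf verifying the root of the component. Lastly, it collapses the component and the subtree, and shows that this greedy reduction preserves the answer.

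We keep two ideas from~\cite{gun16, wel17}: working upwards by dynamic programming, and using a verifying leaf to single out a path of $\cT$. However, we run the dynamic program once, on $\cN$ itself. The obstacle to doing so is that two subtrees of $\cT$, placed separately, may overlap in $\cN$. Polynomial-time algorithms that permit such overlaps are known. Huber et al.~\cite{hub16} give one for the relaxed notion of weak display, and Wawerka et al.~\cite{waw22} use one for a related optimisation problem, removing conflicts afterwards by a search that is exponential in the worst case. Our observation is that visibility lets us prevent all overlaps with a local test: {\em choose one verifying leaf for each reticulation, and let a subtree of $\cT$ pass through the reticulation only if it contains that leaf.} Every embedding of $\cT$ passes this test, and two disjoint subtrees cannot both pass it at the same reticulation. As a result, the proof needs no decomposition, auxiliary tree, greedy choice, or reduction rule. The gain is in simplicity; the algorithms of~\cite{gun17, wel17} remain faster.

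To express the running time in terms of $|X|$, we use the second main result of~\cite{bor16}, which we also prove.

\begin{theorem}
A reticulation-visible network with $m$ leaves has at most $3m-3$ reticulations and at most $8m-7$ vertices. For every $m\ge 1$, some such network attains both bounds.
\label{sharp}
\end{theorem}

Other proofs of the upper bound appear in~\cite{cha24, gz15, pon26}. Like those in~\cite{cha24, pon26}, ours is based on tree components.

Section~\ref{prelim} fixes notation. Section~\ref{algorithm} gives the algorithm and proves it correct, and Section~\ref{running} bounds its running time. Theorem~\ref{sharp} is proved in Section~\ref{visible}; it is not needed for the polynomial bound. No proof relies on an outside result.

\section{Preliminaries}
\label{prelim}

All paths are directed, and each vertex counts as an ancestor and a descendant of itself. Let $\cN$ be a reticulation-visible network on $X$ with root $\rho$, and let $\cT$ be a rooted binary phylogenetic $X$-tree with root $\tau$. For a vertex $t$ of $\cT$, write $\cT_t$ for the subtree formed by the descendants of $t$, and $C(t)$ for its leaf set.

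Let $v$ be a vertex of $\cN$. A {\em copy of $\cT_t$ at $v$} is a subgraph of $\cN$ consisting of a subdivision of $\cT_t$ together with a path, possibly of length zero, from $v$ to the root of that subdivision. Since $\cN$ is acyclic, a copy is a directed tree with root $v$ and leaf set $C(t)$. Every vertex can be reached from $\rho$, so $\cN$ displays $\cT$ if and only if there is a copy of $\cT$ at $\rho$.

For each reticulation $r$, fix a leaf $\ell(r)$ that verifies $r$, and call it the {\em anchor} of $r$. Different reticulations may have the same anchor. A copy $S$ is {\em anchored} if, for every reticulation $r$ of $\cN$ lying in $S$, there is a path in $S$ from $r$ to $\ell(r)$.

\section{The Algorithm}
\label{algorithm}

The algorithm assigns a set $D(v)$ of vertices of $\cT$ to each vertex $v$ of $\cN$, treating children before their parents. It uses three rules.
\begin{itemize}
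\item[(D1)] If $v$ is a leaf, then $D(v)=\{v\}$.

\item[(D2)] If $v$ is a reticulation with child $u$, then
$$D(v)=\{t\in D(u): \ell(v)\in C(t)\}.$$

\item[(D3)] If $v$ has two children $u$ and $w$, then $D(v)$ consists of $D(u)\cup D(w)$ and every $t$ that has one child in $D(u)$ and its other child in $D(w)$.
\end{itemize}
It answers {\bf Yes} if $\tau\in D(\rho)$, and {\bf No} otherwise.

The first lemma says that anchored copies are the only ones we need, and that they do not collide.

\begin{lemma}
\label{anchored}
\mbox{}
\begin{enumerate}[{\rm (i)}]
\item Every copy of $\cT$ at $\rho$ is anchored.

\item Let $u$ and $w$ be the two children of a vertex $v$ of $\cN$, and let $t_1$ and $t_2$ be the two children of a vertex of $\cT$. If $S_1$ is an anchored copy of $\cT_{t_1}$ at $u$ and $S_2$ is an anchored copy of $\cT_{t_2}$ at $w$, then $S_1$ and $S_2$ are vertex-disjoint.
\end{enumerate}
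\end{lemma}

\begin{proof}
For each reticulation $r$, a copy of $\cT$ at $\rho$ contains a path from $\rho$ to $\ell(r)$. This path passes through $r$, which proves (i).

For (ii), suppose that $S_1$ and $S_2$ share a vertex, and choose a shared vertex $z$ with no shared proper ancestor. Then $z$ is entered by an arc of $S_1+(v, u)$ and by an arc of $S_2+(v, w)$. These two arcs are different: $v$ lies in neither $S_1$ nor $S_2$, and an arc common to $S_1$ and $S_2$ would give $z$ a shared parent. Hence $z$ is a reticulation. As both copies are anchored, $\ell(z)\in C(t_1)\cap C(t_2)$. But this intersection is empty.
\end{proof}

\begin{lemma}
\label{table}
For all vertices $v$ of $\cN$ and $t$ of $\cT$, we have $t\in D(v)$ if and only if there is an anchored copy of $\cT_t$ at $v$.
\end{lemma}

\begin{proof}
We use induction, treating children before their parents. If $v$ is a leaf, the only copy at $v$ is the single vertex $v$, in agreement with (D1). Otherwise, a copy of $\cT_t$ at $v$ uses either one or two arcs leaving $v$.

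The copies using just the arc $(v, u)$ are exactly the graphs $S+(v, u)$, where $S$ is a copy of $\cT_t$ at $u$. Such a graph is anchored if and only if $S$ is anchored and, when $v$ is a reticulation, $\ell(v)\in C(t)$. By induction, these copies account for (D2) and for the term $D(u)\cup D(w)$ in (D3).

The copies using two arcs $(v, u)$ and $(v, w)$ are exactly the graphs formed by these arcs and vertex-disjoint copies $S_1$ of $\cT_{t_1}$ at $u$ and $S_2$ of $\cT_{t_2}$ at $w$, where $t_1$ and $t_2$ are the children of $t$ in some order. Here $v$ is not a reticulation, so such a graph is anchored if and only if $S_1$ and $S_2$ are. By Lemma~\ref{anchored}(ii), anchored $S_1$ and $S_2$ are automatically disjoint. By induction, these copies account for the remaining term in (D3).
\end{proof}

By Lemma~\ref{table}, the algorithm answers {\bf Yes} precisely when there is an anchored copy of $\cT$ at $\rho$. By Lemma~\ref{anchored}(i), this happens precisely when $\cN$ displays $\cT$. Thus the algorithm is correct.

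To see the test in (D2) at work, let $\rho$ have children $p$ and $q$, let $p$ have children $a$ and $r$, and let $q$ have children $b$ and $r$. Let the child of $r$ be the parent of $x$ and $y$. This network on $\{a, b, x, y\}$ does not display $\cT=((a, x), (b, y))$. Without the test, both $x$ and $y$ would belong to $D(r)$, and $\cT$ would be accepted. With $\ell(r)=x$, we get $D(r)=\{x\}$, and $\cT$ is rejected.

\section{Running Time}
\label{running}

\begin{proof}[Proof of Theorem~\ref{decision}]
It remains to count steps. Suppose that $\cN$ has $n$ vertices, and hence fewer than $2n$ arcs. The tree $\cT$ has $2|X|-1<2n$ vertices. To find an anchor for $r$, delete $r$, search from $\rho$, and take any leaf that is not reached. This costs $O(n)$ time for each reticulation, and a topological order of $\cN$ costs $O(n)$ time in total.

Store each $D(v)$ as a Boolean array indexed by the vertices of $\cT$. Rules (D1) and (D3) take constant time per entry. Rule (D2) keeps the entries of $D(u)$ on the path from $\tau$ to $\ell(v)$ and clears the rest. Each array is therefore filled in $O(n)$ time, and the algorithm takes $O(n^2)$ time altogether. This is polynomial in the size of the input, and it is $O(|X|^2)$ by Theorem~\ref{sharp}.
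\end{proof}

\section{Sharp Bounds}
\label{visible}

Let $\cN$ be a reticulation-visible network with $m=|X|\ge 2$ leaves. Let $R$ be its set of reticulations, and let $k=|R|$. Deleting all arcs that enter reticulations leaves $k+1$ directed trees, rooted at $\rho$ and at the elements of $R$. We call them {\em components}. A component {\em owns} an element $s$ of $X\cup R$ if it contains every parent of $s$. The next lemma is essentially part of the decomposition theorem of~\cite{gun16}.

\begin{lemma}
\label{owns}
Every component owns an element of $X\cup R$.
\end{lemma}

\begin{proof}
Let $q$ be the root of the component, and let $x$ be a leaf verifying $q$; if $q=\rho$, any leaf will do. Consider the elements of $X\cup R$ that are both proper descendants of $q$ and ancestors of $x$. One of them is $x$. Choose one, $s$ say, with no proper ancestor among them, and let $p$ be any parent of $s$. A path from $\rho$ to $x$ through the arc $(p, s)$ must visit $q$, and it does so before $s$. By the choice of $s$, it has no reticulation strictly between $q$ and $s$. Hence $p$ lies in the component of $q$.
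\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The case $m=1$ is immediate, so assume that $m\ge 2$. Let each component mark one element that it owns. No element has two owners, so exactly $(m+k)-(k+1)=m-1$ elements of $X\cup R$ are unmarked. At most $2(m-1)$ arcs enter them.

Suppose that a component $K$ marks a reticulation $s$. Name the two parents of $s$ as $p$ and $p'$ so that $p$ is not an ancestor of $p'$. Both lie in $K$, so $p$ is not the root of $K$, and therefore $p$ has a second child. Follow a path from $p$ through this child until it first meets $X\cup R$, at $s'$ say. The last arc of the path starts in $K$. It is neither $(p, s)$ nor $(p', s)$, so $s'\neq s$. No component other than $K$ can own $s'$, so $s'$ is unmarked.

Thus every component that marks a reticulation contains the tail of an arc entering an unmarked element, and so there are at most $2(m-1)$ such components. At most $m$ components mark a leaf. Hence $k+1\le 2(m-1)+m$, that is, $k\le 3m-3$.

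If $b$ vertices of $\cN$ have two children, then counting arcs by their tails and by their heads gives $2b+k=(b-1)+2k+m$. So $b=m+k-1$, and the number of vertices is
$$m+k+b=2m+2k-1\le 8m-7.$$

For sharpness, we follow the construction in~\cite{bor16}. Let $\cN_2$ be the network on $\{x_1, x_2\}$ with root $u_1$ and arcs
$$(u_i, p_i),\quad (u_i, r_i),\quad (p_i, r_i),\quad (p_i, r_3)\qquad\text{for } i=1, 2,$$
together with $(r_1, u_2)$, $(r_2, x_1)$, and $(r_3, x_2)$. It has nine vertices and three reticulations. The leaf $x_1$ verifies $r_1$ and $r_2$, and $x_2$ verifies $r_3$. Replacing a leaf $y$ of a reticulation-visible network by a new network isomorphic to $\cN_2$ adds one leaf, three reticulations, and eight vertices. The result is again reticulation-visible, since each new leaf verifies every vertex that $y$ verified. Starting with a single vertex and making $m-1$ such replacements, we obtain $m$ leaves, $3m-3$ reticulations, and $8m-7$ vertices.
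\end{proof}

\end{document}
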